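# A Commutator Theorem for Unitary Operators in Selfless C\*-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that in a selfless tracial C\*-algebra every non-scalar unitary with trivial determinant is a single commutator. The result covers the UHF algebras, the irrational rotation algebras, the Jiang–Su algebra and the reduced C\*-algebras of free groups.

## 1. Introduction

A unitary matrix of determinant one can be written as a commutator $vwv^{-1}w^{-1}$ of two unitary matrices. The same holds in every compact connected semisimple Lie group (Gotô, 1949). For non-abelian finite simple groups the corresponding statement is Ore's conjecture, proved by Liebeck, O'Brien, Shalev and Tiep (2010). A stronger conjecture of Thompson asks for a conjugacy class whose square is the whole group.

Now replace the matrices by a unital C\*-algebra $A$ with a faithful tracial state $\tau$. Let $U_0(A)$ be the identity component of its unitary group. The determinant of de la Harpe and Skandalis (1984a) sends $e^{ih_1}\cdots e^{ih_n}\in U_0(A)$ to $\sum\tau(h_j)$, taken modulo $2\pi\tau(K_0(A))$. It vanishes on commutators. Is a unitary with trivial determinant a single commutator?

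We answer this question for non-scalar unitaries in the *selfless* algebras of Robert (2025). This class contains the algebras $C_r^*(F_n)$, $n\ge2$ (Amrutam, Gao, Kunnawalkam Elayavalli and Patchell, 2025). It also contains all simple, separable, nuclear, $\mathcal Z$-stable algebras with a unique trace, where $\mathcal Z$ is the Jiang–Su algebra (Ozawa, 2025).

Let $SU(A)$ be the group generated by the unitaries $e^{ih}$ with $h=h^*$ and $\tau(h)=0$. For selfless $A$ it is the kernel of the determinant. Write
$$\mathrm{Cl}(x)=\{gxg^*:g\in U_0(A)\}.$$
Since $U_0(A)=\mathbb T\cdot SU(A)$, we may always take $g\in SU(A)$. A unitary $x$ is called *Haar* if $\tau(x^k)=0$ for all $k\neq0$.

**Theorem 1.** *Let $(A,\tau)$ be selfless, and let $x,y\in SU(A)$ be Haar unitaries. Then every non-scalar $u\in SU(A)$ belongs to $\mathrm{Cl}(x)\mathrm{Cl}(y)$.*

**Corollary 2.** *Let $(A,\tau)$ be selfless. A non-scalar $u\in U_0(A)$ is a commutator of two elements of $U_0(A)$ if and only if its determinant is trivial. In the quotient of $SU(A)$ by its scalars, every element is a commutator, and the square of one conjugacy class contains all non-identity elements.*

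No closures are taken in these statements. For example, in $\mathcal Z$ and in $C_r^*(F_n)$ the only scalar with trivial determinant is $1$. In a UHF algebra such scalars are commutators of clock and shift matrices. So in all these algebras the commutators of $U_0(A)$ form exactly the kernel of the determinant.

The method also applies to long products of arbitrary conjugacy classes.

**Theorem 3.** *There is an absolute constant $K$ with the following property. If $(A,\tau)$ is selfless, $y_1,\dots,y_n\in SU(A)$, and*
$$\sum_{i=1}^n\bigl(1-|\tau(y_i)|\bigr)\ge K,$$
*then $\mathrm{Cl}(y_1)\cdots\mathrm{Cl}(y_n)=SU(A)$.*

The study of multiplicative commutators in simple C\*-algebras goes back to de la Harpe and Skandalis (1984b). They showed that in a simple AF algebra the kernel of the determinant consists of finite products of commutators. Thomsen (1993), Ng (2014), and Ng and Robert (2017) extended this to larger classes of algebras. All of these results use several commutators. Chand and Robert (2023) studied simplicity and bounded normal generation of these groups. Theorem 3 allows different classes, as Rodgers and Saxl (2003) do for special linear groups. For additive commutators in selfless algebras, see Ravnanger (2026).

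More is known for von Neumann algebras. Dowerk and Thom (2019) proved bounded normal generation for II$_1$ factors. Recently Wang, Wang and Zhang (2026) showed that every unitary in a type II$_1$ algebra is a single commutator, and this is the closest earlier result. A C\*-algebra, however, need not contain spectral projections or infinite direct sums. The algebras $\mathcal Z$ and $C_r^*(F_n)$ have no non-trivial projections at all. To our knowledge Corollary 2 is new even for the CAR algebra.

Kargin (2008) showed that first moments govern products of free unitaries. A Haar factor makes such a product Haar, and the deficits $1-|\tau(y_i)|$ drive a long product to the uniform law. The first fact gives us approximate solutions of our equation. A similar contraction caused by the deficit of $u$, applied to a long sequence of its free conjugates, removes the obstruction to making these solutions exact. Kargin's moment estimate then yields Theorem 3. We do not need his estimates for the $S$-transform.

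Section 2 collects background, and Section 3 describes the plan. Section 4 contains the lemmas on free unitaries. Section 5 deduces the theorems from one key proposition, which is proved in Section 6. Section 7 has closing remarks.

## 2. Definitions and Background

We refer to Voiculescu, Dykema and Nica (1992) for free probability. Let $\widetilde A$ be the reduced free product of $A$ with the C\*-algebra of free standard semicircular elements $s_1,s_2,\dots$. Its faithful trace is again denoted by $\tau$, and $E:\widetilde A\to A$ is the trace-preserving conditional expectation.

**Definition 4.** The pair $(A,\tau)$ is *selfless* if the diagonal embedding of $A$ into some norm ultrapower of $A$ extends to a trace-preserving embedding of $\widetilde A$.

This is equivalent to the original definition. A selfless algebra is simple and infinite-dimensional, and it has a unique trace and strict comparison (Robert, 2025, Theorems 2.6 and 3.1). In particular, its weak closure $A''$ in the GNS representation is a II$_1$ factor.

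By strict comparison, each $\theta\in\tau(K_0(A))\cap(0,1)$ is the trace of a projection $p\in A$. Hence $e^{2\pi i\theta}=e^{2\pi i(\theta-p)}\in SU(A)$. This shows that $SU(A)$ is the kernel of the determinant.

Choosing representatives in the ultrapower gives the following *transfer principle*. Consider expressions built from elements of $A$ and self-adjoint variables by sums, products, adjoints and exponentials. If a finite system of strict inequalities on their norms and traces has a solution in $\widetilde A$, then it has a solution in $A$.

Let $F$ be the semicircular distribution function, and put $z_j=\exp(2\pi iF(s_j))$. These are Haar unitaries, free from each other and from $A$. We say that a property holds for *sufficiently free* $z\in U_0(A)$ if it follows from finitely many strict inequalities that are satisfied by $z_1$. By transfer, finitely many such properties can be arranged simultaneously. They can also be imposed on $z^*$, because the automorphism $s_1\mapsto-s_1$ sends $z_1$ to $z_1^*$.

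We quote two results. The first is from Kargin (2008, Lemma 7 and Subcase IV.1).

**Proposition 5.** *Let $v,w$ be free unitaries.*

*(a) There are constants $M_k$, depending only on $k\ge1$, such that*
$$|\tau((wv)^k)|\le M_k\max(|\tau(v)|,|\tau(w)|).$$

*(b) If $w$ is Haar, then $wv$ is Haar.*

We use (b) in a standard stronger form. If $w$ is Haar and free from $A$, then the algebras $w^kAw^{-k}$, $k\in\mathbb Z$, are free. Moreover, $wv$ is Haar and free from $A$ for every unitary $v\in A$. To see the last claim, note that the hypothesis on $w$ says the following:
$$\tau(p_0w^{e_1}p_1\cdots w^{e_n}p_n)=0$$
whenever $n\ge1$, $e_i=\pm1$, $p_i\in A$, and $\tau(p_i)=0$ for those $i$ with $e_i=-e_{i+1}$. Replacing $w$ by $wv$ preserves this condition.

The second result extends the Powers–Størmer inequality to signed functionals. For a self-adjoint functional $f$ on $A$, put $|f|=f_++f_-$. Let $\zeta=|f|^{1/2}$ be its vector in the standard bimodule $L^2(A^{**})$. Thus $|f|(p)=\langle p\zeta,\zeta\rangle=\langle\zeta p,\zeta\rangle$.

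**Proposition 6.** *There is an absolute constant $C$ such that, if $\|f\|=1$ and $a\in A$ is unitary, then*
$$\|a\zeta-\zeta a\|^2\le C\|f\circ\operatorname{Ad}a-f\|.$$

This follows from the theorem of Ricard (2015) that the Mazur map $L^1\to L^2$ of any von Neumann algebra is $\frac12$-Hölder on the unit ball, with a universal constant. That map sends $f$ to $f_+^{1/2}-f_-^{1/2}$. Taking the positive part of a self-adjoint vector is $1$-Lipschitz, since it is the nearest-point projection onto the positive cone.

Finally, we need a distance that keeps track of the determinant. If $v_t$, $0\le t\le1$, is a piecewise $C^1$ path of unitaries with $v_0=1$ and $\|v_t-1\|<1$, then
$$\tau(\log v_1)=\int_0^1\tau(v_t^*v_t')\,dt.\tag{1}$$
Let $d(v,w)$ be the infimum of the lengths of unitary paths from $v$ to $w$ along which $\tau(v_t^*v_t')=0$. This distance is bi-invariant, so the induced distance between conjugacy classes satisfies the triangle inequality. By (1), if $d(v,w)<1/2$, then
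$$vw^*=e^{ih},\qquad \tau(h)=0,\qquad\|h\|\le2d(v,w).\tag{2}$$

## 3. Outline of the Proof

We must solve $a^{-1}b=u$ with $a\in\mathrm{Cl}(x^{-1})$ and $b\in\mathrm{Cl}(y)$.

**Step I.** Choose $a$ almost free from $u$. Then $au$ is almost Haar, and we show that it is close to $\mathrm{Cl}(y)$. This gives an approximate solution.

**Step II.** Halve the error by conjugating $a$ and $b$ with unitaries close to $1$. The linearized equation is not enough for this, since $A$ may have non-trivial central sequences. We therefore add a free semicircular perturbation whose first-order effect almost vanishes, and we use its second-order effect. The device of cancelling an error by a quadratic term is due to Nash (1954). The quadratic form that appears is an operator version of the cup product in Goldman (1984).

**Step III.** Repeat Step II. The corrections are summable, so the limit is an exact solution.

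Most of the work is in Step II. By duality, an obstruction to it is a functional that almost commutes with $a$ and $b$ and is almost non-positive on the quadratic terms. We show that, in the limit, the condition $|\tau(u)|<1$ forces such a functional to be a multiple of $\tau$.

## 4. Auxiliary Lemmas

The first lemma is the averaging argument of Powers (1975).

**Lemma 7.** *Let $B_0,\dots,B_n$ be free C\*-subalgebras of $\widetilde A$. Suppose that each $y_j$, $1\le j\le n$, has one of the following forms:*

- *$y_j\in B_j$ and $\tau(y_j)=0$;*
- *$y_j=pvq$, where $v\in B_0$, $p,q\in B_j$, and $\tau(p)=\tau(q)=\tau(pq)=0$.*

*Then $\|\sum y_j\|\le2\sqrt n\max\|y_j\|$.*

**Proof:** Represent the algebra generated by the $B_j$ on the free product Hilbert space. Let $e_j$ be the projection onto the words that begin with a letter from $B_j$. In both cases $(1-e_j)y_j(1-e_j)=0$, so
$$\sum y_j=\sum e_jy_j+\sum(1-e_j)y_je_j.$$
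The $e_j$ are orthogonal. Hence each sum on the right has norm at most $\sqrt n\max\|y_j\|$. QED.

For unitaries $a,u$, put $u_j=a^jua^{-j}$. The *degree* of a word in $a^{\pm1},u^{\pm1}$ is the sum of the exponents of $a$.

**Definition 8.** The pair $(a,u)$ is *$(N,\kappa)$-mixing* if the following holds for every $n\le N$ and every word $w$ of length at most $n$:
$$\Bigl\|\frac1n\sum_{j=1}^na^{3nj}wa^{-3nj}-\tau(w)\Bigr\|\le\frac\kappa{\sqrt n}\quad\text{if }w\text{ has degree }0,$$
$$\Bigl\|\frac1n\sum_{j=1}^nu_{3nj}\,w\,u_{3nj}^{-1}-|\tau(u)|^2w\Bigr\|\le\frac\kappa{\sqrt n}\quad\text{otherwise.}$$

**Lemma 9.** *Let $x\in A$ be Haar, let $u\in A$ be unitary, and fix $N$. For sufficiently free $z$, the pair $(zxz^*,u)$ is $(N,17)$-mixing.*

**Proof:** It suffices to obtain the constant $16$ for $a=z_1xz_1^*$. This unitary is Haar and free from $A$. So the $u_i$ are free, and hence so are the algebras
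$$B_j=C^*(u_i:|i-3nj|\le n).$$
A word of length at most $n$ and degree $k$ has the form $w=va^k$, with $v\in B_0$ and $|k|\le n$.

If $k=0$, Lemma 7 gives the first inequality with constant $4$.

If $k\ne0$, put $p_j=u_{3nj}-\tau(u)$ and $q_j=u_{3nj+k}^*-\overline{\tau(u)}$. Then $\tau(p_jq_j)=0$, and
$$u_{3nj}wu_{3nj}^{-1}-|\tau(u)|^2w=\bigl(p_jvq_j+\overline{\tau(u)}\,p_jv+\tau(u)\,vq_j\bigr)a^k.$$
Apply Lemma 7 to $\sum p_jvq_j$, $\sum p_j$ and $\sum q_j$. The resulting constant is $8+4+4$. QED.

The next lemma is where the deficit of $u$ is used. For an exactly free pair the conclusion is known (Dykema, 1999).

**Lemma 10.** *Let $a,u$ be unitaries in a C\*-algebra with a tracial state $\tau$, not necessarily faithful. Suppose that $|\tau(u)|<1$ and that $(a,u)$ is $(N,\kappa)$-mixing for all $N$. Then $\tau$ is the only tracial state on $C^*(a,u)$, and both $a$ and $au$ are Haar.*

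**Proof:** Let $\rho$ be a tracial state, and let $n\to\infty$ in Definition 8. For a word of degree zero we get $\rho(w)=\tau(w)$. For any other word we get $\rho(w)=|\tau(u)|^2\rho(w)$, so $\rho(w)=0$. QED.

To construct approximate solutions, we combine Proposition 5(b) with the path method of Moser (1965). For a K-theoretic approach to approximate conjugacy, see Elliott, Li and Niu (2026).

**Lemma 11.** *Let $A$ be selfless.*

*(a) Let $x\in A$ be Haar, $v\in SU(A)$, and $\delta>0$. Then $d(zxz^*v,\mathrm{Cl}(x))<\delta$ for sufficiently free $z$.*

*(b) If $x,y\in SU(A)$ are Haar, then $d(\mathrm{Cl}(x),\mathrm{Cl}(y))=0$.*

**Proof:** (a) Choose a path $v_t$, $0\le t\le1$, from $1$ to $v$ with $v_t'=iv_th_t$. Here $h_t$ is piecewise constant, self-adjoint and of trace zero. Put
$$w_t=zxz^*v_t,\qquad \bar h_t=\frac1m\sum_{k=0}^{m-1}w_t^{-k}h_tw_t^k.$$

For $z=z_1$, every $w_t$ is Haar and free from $A$. Lemma 7 gives $\|\bar h_t\|\le2\|h_t\|/\sqrt m$. Fix $m$ so that this is below $\delta/2$ for all $t$. On each interval where $h_t$ is constant, $\bar h_t$ is Lipschitz in $t$, with a constant independent of $z$. So finitely many inequalities ensure that $\sup_t\|\bar h_t\|<\delta$, and this bound holds for sufficiently free $z\in U_0(A)$.

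For such $z$, define
$$\xi_t=\frac1m\sum_{k=0}^{m-1}\sum_{j=0}^{k-1}w_t^{-j}h_tw_t^j.$$
Then $h_t+w_t^*\xi_tw_t-\xi_t=\bar h_t$. Solve $g_t'=ig_t\xi_t$ with $g_0=1$. We obtain $g_t\in U_0(A)$ and
$$(g_tw_tg_t^*)'=i\,(g_tw_tg_t^*)\,g_t\bar h_tg_t^*.$$
Since $\tau(\bar h_t)=0$, it follows that $d(w_0,g_1w_1g_1^*)<\delta$. This proves (a).

(b) For sufficiently free $z$, the unitary $zxz^*y$ is within $\delta$ of $\mathrm{Cl}(x)$, and $z^*yzx$ is within $\delta$ of $\mathrm{Cl}(y)$. These two unitaries are conjugate under $U_0(A)$, and $\delta$ is arbitrary. QED.

**Lemma 12.** *Let $A$ be selfless. Then $SU(A)$ contains a Haar unitary. Moreover, for every $\delta>0$ there is an $m$, independent of $A$, with the following property. If $y\in SU(A)$ and $|\tau(y^k)|<1/m$ for $1\le k\le m$, then $d(y,y')<\delta$ for some Haar unitary $y'\in SU(A)$.*

**Proof:** We first show that unitaries with atomless spectral measure are dense. The mass of the largest atom is upper semicontinuous under weak convergence. So the set $O_n$ of unitaries all of whose atoms have mass less than $1/n$ is open.

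Given a unitary $y$, choose a self-adjoint contraction $h\in A''$ that commutes with $y$, is atomless on each eigenspace of $y$, and vanishes on their orthogonal complement. Then $ye^{i\varepsilon h}$ is atomless for $\varepsilon>0$. Approximating $h$ by Kaplansky's theorem gives an element of $O_n$ within $\varepsilon$ of $y$. Baire's theorem now shows that $\bigcap O_n$ is dense.

Taking the logarithm of an atomless unitary near $1$, we find a self-adjoint $h\in A$ with continuous distribution function $F_h$. Then $\exp(2\pi i(F_h(h)-\frac12))$ is a Haar unitary in $SU(A)$.

For the second claim, choose an atomless $y_1$ very close to $y$ that satisfies the same moment inequalities. Let $\mu$ be its spectral measure, and set
$$g(e^{i\theta})=2\pi\mu\{e^{is}:0\le s\le\theta\}-\theta,\qquad0\le\theta\le2\pi.$$
This function is continuous on the circle, and $y_2=y_1e^{ig(y_1)}$ is Haar. By the Erdős–Turán inequality, $\|g\|_\infty$ is uniformly small when $m$ is large. Hence $y_2=e^{ih}y$ with $\|h\|<\delta/2$. Take $y'=e^{-i\tau(h)}y_2$. QED.

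## 5. Analysis

For unitaries $a,b$ and self-adjoint $\xi,\eta$, put
$$\Lambda(\xi,\eta)=e^{ia\xi a^*}e^{-i\xi}e^{i\eta}e^{-ib\eta b^*}.$$
This expression records the effect of conjugating $a$ and $b$:
$$(e^{i\xi}ae^{-i\xi})^{-1}(e^{i\eta}be^{-i\eta})=a^{-1}\Lambda(\xi,\eta)\,b.\tag{3}$$

**Proposition 13.** *For every $r<1$ there are $N$ and $\varepsilon_*>0$ with the following property. Let $A$ be selfless, let $a\in A$ be Haar, and let $b\in A$ be unitary. Suppose that $(a,a^{-1}b)$ is $(N,18)$-mixing and $|\tau(a^{-1}b)|\le r$. Let $0<\varepsilon\le\varepsilon_*$, and let $h=h^*\in A$ satisfy $\|h\|\le1$ and $\tau(h)=0$. Then there are self-adjoint $\xi,\eta\in A$ such that*
$$\|\xi\|,\|\eta\|<\varepsilon^{1/3},\qquad\|\Lambda(\xi,\eta)-e^{i\varepsilon h}\|<\varepsilon/4.$$

The proof is postponed to Section 6. Here we derive the main results from it.

**Proposition 14.** *For every $r<1$ there is a $\delta>0$ with the following property. Let $A$ be selfless, and let $x,y,y',u\in SU(A)$. Suppose that $x$ and $y'$ are Haar, $d(y,y')<\delta$, and $|\tau(u)|\le r$. Then $u\in\mathrm{Cl}(x)\mathrm{Cl}(y)$.*

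**Proof:** Take $N$ and $\varepsilon_*$ from Proposition 13 for the value $(1+r)/2$. There is a $\delta_1\in(0,1/100)$, depending only on $N$ and $r$, such that moving both members of an $(N,17)$-mixing pair by at most $\delta_1$ leaves it $(N,18)$-mixing. We also require $\delta_1\le(1-r)/2$. Put $\varepsilon_k=2^{2-k}\delta$, and choose $\delta$ so small that
$$\varepsilon_0\le\varepsilon_*,\qquad2\sum_{k\ge0}\varepsilon_k^{1/3}\le\delta_1.$$

By Lemmas 9 and 11(a), there is an $a_0\in\mathrm{Cl}(x^{-1})$ such that $(a_0,u)$ is $(N,17)$-mixing and $d(a_0u,\mathrm{Cl}(x^{-1}))<\delta$. By Lemma 11(b), there is a $b_0\in\mathrm{Cl}(y)$ with $d(a_0u,b_0)<2\delta$. So (2) gives the case $k=0$ of
$$u=a_k^{-1}e^{ih_k}b_k,\qquad\tau(h_k)=0,\qquad\|h_k\|\le\varepsilon_k.\tag{4}$$

Suppose that (4) holds, that $a_k\in\mathrm{Cl}(x^{-1})$, and that $\|a_k-a_0\|\le2\sum_{j<k}\varepsilon_j^{1/3}$. Then $a_k$ is Haar, and the pair $(a_k,a_k^{-1}b_k)$ is within $\delta_1$ of $(a_0,u)$. Apply Proposition 13 with $\varepsilon=\varepsilon_k$ and $h=h_k/\varepsilon_k$. With the resulting $\xi_k,\eta_k$, set
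$$a_{k+1}=e^{i\xi_k}a_ke^{-i\xi_k},\qquad b_{k+1}=e^{i\eta_k}b_ke^{-i\eta_k}.$$

By (3), the unitary $a_{k+1}ub_{k+1}^{-1}$ is conjugate to $e^{ih_k}\Lambda(\xi_k,\eta_k)^{-1}$. It is therefore within $\varepsilon_k/4$ of $1$, and it equals $e^{ih_{k+1}}$ with $\|h_{k+1}\|\le\varepsilon_k/2$. Formula (1), applied to the path $e^{ish_k}\Lambda(s\xi_k,s\eta_k)^{-1}$, gives $\tau(h_{k+1})=0$. This completes the induction.

The products $e^{i\xi_k}\cdots e^{i\xi_0}$ and $e^{i\eta_k}\cdots e^{i\eta_0}$ converge in $U_0(A)$. Hence $a_k\to a\in\mathrm{Cl}(x^{-1})$ and $b_k\to b\in\mathrm{Cl}(y)$. By (4), $u=a^{-1}b$. QED.

**Proof of Theorem 1 and Corollary 2:** Since $\tau$ is faithful, a non-scalar unitary $u$ has $|\tau(u)|<1$. Theorem 1 is therefore the case $y'=y$ of Proposition 14.

Choose a Haar unitary $x\in SU(A)$ by Lemma 12. Taking $y=x^{-1}$ gives $u=v\cdot wv^{-1}w^{-1}$ with $v\in\mathrm{Cl}(x)$ and $w\in SU(A)$. Taking $y=x$ gives the statement about the square of a class. Conversely, commutators have trivial determinant. QED.

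**Proof of Theorem 3:** Take $\delta$ from Proposition 14 for $r=1/2$, and then take $m$ from Lemma 12. Let $K_1$ be a large constant, and put $K=7(K_1+1)$. Divide the indices into seven consecutive blocks, each with total deficit at least $K_1$. Let $\mathcal P_1,\dots,\mathcal P_7$ be the corresponding products of classes. These sets are invariant under conjugation by $U_0(A)$.

The unitaries $z_iy_iz_i^*$ are free. So the trace of their product over one block has modulus $\prod|\tau(y_i)|\le e^{-K_1}$. By transfer, each $\mathcal P_j$ contains an element $w_j$ with $|\tau(w_j)|<2e^{-K_1}$.

Choose $K_1$ so that $2e^{-K_1}\le1/2$ and $2M_ke^{-K_1}<1/m$ for all $k\le m$. Proposition 5(a) and transfer give an element $y\in\mathcal P_2\mathcal P_3$ with $|\tau(y^k)|<1/m$ for $1\le k\le m$.

Fix a Haar unitary $x\in SU(A)$. Lemma 12 and Proposition 14 show that $w_1\in\mathrm{Cl}(x)\mathrm{Cl}(y^{-1})$. Hence $\mathrm{Cl}(x)\subset\mathcal P_1\mathcal P_2\mathcal P_3$. In the same way $\mathrm{Cl}(x)\subset\mathcal P_4\mathcal P_5\mathcal P_6$. By Theorem 1, the set $\mathcal P_1\cdots\mathcal P_6$ contains all non-scalar elements of $SU(A)$.

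Finally, let $u\in SU(A)$ be arbitrary. For sufficiently free $z$ we have $|\tau(uzw_7^{-1}z^*)|<1$. This element is not scalar, so $u\in\mathcal P_1\cdots\mathcal P_7$. QED.

## 6. Proof of Proposition 13

Let $\mathcal A=A\otimes_{\min}A^{\mathrm{op}}$, so that $(p\otimes q)(p'\otimes q')=pp'\otimes q'q$. Algebraic tensors act on $\widetilde A$ by $(p\otimes q)\xi=p\xi q$. The slice maps
$$L(p\otimes q)=\tau(q)p,\qquad R(p\otimes q)=\tau(p)q$$
are positive unital maps from $\mathcal A$ to $A$. Put $\alpha=a\otimes a^*$ and $\beta=b\otimes b^*$. Since $a$ is Haar,
$$L(\alpha^k)=R(\alpha^k)=0\qquad(k\ne0).\tag{5}$$

Define
$$D(\xi,\eta)=(\alpha-1)\xi+(1-\beta)\eta,\qquad Q(\xi,\eta)=\frac1{2i}\bigl([\alpha\xi,\xi]-[\beta\eta,\eta]\bigr),$$
where the brackets are additive commutators. The first-order term of $\Lambda$ is $iD$. Its second-order term is $iQ-\frac12D^2-\frac12[(\alpha-1)\xi,D]$. Thus, if $\|\xi\|,\|\eta\|\le\gamma\le1$, then
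$$\Lambda(\xi,\eta)=1+iD+iQ+O(\gamma\|D\|+\gamma^3).\tag{6}$$
All implied constants in this section are absolute.

We first describe the perturbations. Let $c_j=(s_{2j-1}+is_{2j})/\sqrt2$. For a row $X=(X_1,X_2)$ of algebraic tensors, put
$$\sigma(X)=\sum_{j=1}^2\bigl(X_jc_j+(X_jc_j)^*\bigr)\in\widetilde A.$$
This element is self-adjoint, and $\alpha\sigma(X)=\sigma(\alpha X)$. The same identity holds for $\beta$.

**Lemma 15.** *The map $\sigma$ extends continuously to rows over $\mathcal A$, and the following statements hold.*

*(a) We have $E(\sigma(X)\sigma(Y))=L(XY^*)+R(YX^*)$, and*
$$\|\sigma(X)\|^2\le4\|(L+R)(XX^*)\|\le8\|X\|^2.$$

*(b) If $q=\sigma(X)\sigma(Y)-E(\sigma(X)\sigma(Y))$, then*
$$\Bigl\|\frac1m\sum_{k=0}^{m-1}\alpha^kq\Bigr\|\le\frac{6\|X\|\,\|Y\|}{\sqrt m}.$$

**Proof:** For $p\in A$ we have $E(c_ipc_j^*)=E(c_i^*pc_j)=\delta_{ij}\tau(p)$ and $E(c_ipc_j)=0$. This gives the formula in (a).

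In the Fock representation of $\widetilde A$ (Shlyakhtenko, 1999),
$$s_j=\ell_j+\ell_j^*,\qquad\ell_i^*p\ell_j=\delta_{ij}\tau(p).$$
For $\xi$ in the span of the elements $ps_jq$, let $\ell(\xi)$ be obtained by replacing $s_j$ with $\ell_j$. Then $\ell(\xi)^*\ell(\eta)=E(\xi^*\eta)$. If $\xi$ is self-adjoint, then $\xi=\ell(\xi)+\ell(\xi)^*$, so $\|\xi\|^2\le4\|E(\xi^2)\|$. This proves (a) and the continuity of $\sigma$.

For (b), we may assume that $X$ and $Y$ are algebraic. Put $\xi_k=\sigma(\alpha^kX)$ and $\eta_k=\sigma(\alpha^kY)$. Given $p_0,\dots,p_{m-1}\in A$, set
$$Z=\sum_k(p_k^*\otimes1)\alpha^k,\qquad Z'=\sum_k(1\otimes p_k)\alpha^k.$$
By (a), the inequality $XX^*\le\|X\|^2$, and (5),
$$\sum_{k,l}p_k^*E(\xi_k\xi_l)p_l=L(ZXX^*Z^*)+R(Z'XX^*Z'^*)\le2\|X\|^2\sum_kp_k^*p_k.$$
So the matrix $(\ell(\xi_k)^*\ell(\xi_l))_{k,l}$ is at most $2\|X\|^2$. Equivalently, the row $(\ell(\xi_k))_k$ has norm at most $\sqrt2\|X\|$. Likewise the row $(\ell(\eta_k))_k$ has norm at most $\sqrt2\|Y\|$. Now
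$$\alpha^kq=\ell(\xi_k)\eta_k+\bigl(\ell(\eta_k)\ell(\xi_k)\bigr)^*.$$
Estimate each sum over $k$ as a row times a column. The two bounds are $4\sqrt m\|X\|\|Y\|$ and $2\sqrt m\|X\|\|Y\|$. QED.

We want perturbations that are almost annihilated by $D$. Introduce the row $T=(T_1,T_2)=(\alpha-1,\,1-\beta)$. For $\lambda>0$, put
$$S=TT^*,\qquad G_\lambda=(S+\lambda^2)^{-1},$$
$$P_\lambda=1-T^*G_\lambda T=\lambda^2(T^*T+\lambda^2)^{-1}\in M_2(\mathcal A).$$
The positive contraction $P_\lambda$ serves as an approximate projection onto the kernel of $T$.

**Lemma 16.** *We have $L(G_\lambda)\le1/(2\lambda)$ and $R(G_\lambda)\le1/(2\lambda)$.*

**Proof:** Since $S\ge|\alpha-1|^2$, we have $G_\lambda\le(|\alpha-1|^2+\lambda^2)^{-1}$. By (5), both slice maps send the right-hand side to the scalar
$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{2-2\cos\theta+\lambda^2}=\frac1{\lambda\sqrt{\lambda^2+4}}.$$
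QED.

The next lemma says that an almost invariant functional hardly distinguishes between two of these approximate projections. We write $\operatorname{Tr}$ for the sum of the two diagonal entries of a matrix.

**Lemma 17.** *Let $f$ be a self-adjoint functional on $A$ of norm one. Suppose that*
$$\|f\circ\operatorname{Ad}a-f\|\le\theta,\qquad\|f\circ\operatorname{Ad}b-f\|\le\theta.$$
*Put $\Psi=|f|\circ(L+R)$. Then, for $0<\lambda<\mu$,*
$$\Psi\bigl(\operatorname{Tr}[(P_\mu-P_\lambda)^2]\bigr)\le\mu+O\bigl(\sqrt{\theta/\lambda}\bigr).$$

**Proof:** Let $g=G_\lambda-G_\mu$. Functional calculus gives
$$0\le g\le G_\lambda,\qquad gS\le\mu^2G_\mu,\qquad gSg\le G_\lambda.\tag{7}$$
Also $P_\mu-P_\lambda=T^*gT$ is a positive contraction, so it dominates its square. We estimate
$$I=|f|\bigl(L(\operatorname{Tr}T^*gT)\bigr),$$
noting that $0\le I\le2$.

Consider the $\mathcal A$-bimodule $L^2(A^{**})\otimes L^2(A^{\mathrm{op}},\tau)$ and its vector $\Omega=\zeta\otimes1$, where $\zeta=|f|^{1/2}$. For $Z\in\mathcal A$ we have $\langle Z\Omega,\Omega\rangle=|f|(L(Z))$. Put
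$$\Delta_j=T_j\Omega-\Omega T_j,\qquad\Delta_j'=\Omega T_j^*-T_j^*\Omega.$$
By Proposition 6, each of these vectors has the form $\omega\otimes v$, with $v$ unitary and $\|\omega\|^2\le C\theta$. For instance, $\Delta_1=(a\zeta-\zeta a)\otimes a^*$. Because of this product form, Lemma 16 gives
$$\|g^{1/2}\Delta_j\|^2=\langle L(g)\omega,\omega\rangle\le\frac{C\theta}{2\lambda}.\tag{8}$$

The left and right actions commute. Therefore
$$I=\sum_j\langle gT_j\Omega,T_j\Omega\rangle=\langle gS\Omega,\Omega\rangle+\sum_j\langle\Delta_j',T_j^*g\Omega\rangle+\sum_j\langle gT_j\Omega,\Delta_j\rangle.$$
The first term on the right is at most $\mu/2$, by (7) and Lemma 16. The second is $O(\sqrt{\theta/\lambda})$, because
$$\sum_j\|T_j^*g\Omega\|^2=|f|(L(gSg))\le\frac1{2\lambda}.$$
The third is $O(\sqrt{I\theta/\lambda})$, by (8) and the Cauchy–Schwarz inequality. Hence $I\le\mu/2+O(\sqrt{\theta/\lambda})$.

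Interchanging the two tensor factors gives the same estimate with $R$ in place of $L$. QED.

For self-adjoint $M\in M_2(\mathcal A)$, define
$$\Gamma(M)=(L-R)\bigl(\operatorname{Im}(\alpha M_{11})-\operatorname{Im}(\beta M_{22})\bigr),$$
where $\operatorname{Im}Z=(Z-Z^*)/(2i)$. If $W\in M_2(\mathcal A)$ has rows $X$ and $Y$, then the definition of $\sigma$ and Lemma 15(a) give
$$D(\sigma(X),\sigma(Y))=\sigma(TW),\qquad E\,Q(\sigma(X),\sigma(Y))=\Gamma(WW^*).\tag{9}$$
We now show that these quadratic terms, together with linear ones, approximate every error of trace zero.

**Lemma 18.** *For every $r<1$ there is an $N$ with the following property. Let $a,b,h$ satisfy the assumptions of Proposition 13 for these $r$ and $N$. Let $0<t\le1/N$ and $\lambda=t^6$. Then there are $H\in M_2(\mathcal A)$ and self-adjoint $p,p'\in A$ such that*
$$0\le H\le t^{-1/2},\qquad\|p\|,\|p'\|\le t^{-7},$$
$$\|h-D(p,p')-\Gamma(P_\lambda HP_\lambda)\|\le1/8.$$

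**Proof:** Suppose that for every $N$ there is a counterexample $(A_N,a_N,b_N,h_N,t_N)$.

*Separation.* The admissible elements $D(p,p')+\Gamma(P_\lambda HP_\lambda)$ form a convex set that contains $0$. By the Hahn–Banach theorem there is a self-adjoint functional $f_N$ of norm one that is at most $f_N(h_N)-1/8$ on this set. It follows that
$$f_N(h_N)\ge\tfrac18,\qquad\|f_N\circ\operatorname{Ad}a_N-f_N\|\le t_N^7,\qquad\|f_N\circ\operatorname{Ad}b_N-f_N\|\le t_N^7,$$
and that
$$f_N\bigl(\Gamma(P_{\lambda_N}HP_{\lambda_N})\bigr)\le t_N^{1/2}\|H\|\qquad(H\ge0).\tag{10}$$

*Passage to the limit.* Let $A_\infty$ and $\mathcal A_\infty$ be the norm ultraproducts of the $A_N$ and the $\mathcal A_N$ along a free ultrafilter. We write $a,b,h,f,\tau,L,R$ for the limit objects. Let $\varphi=\lim|f_N|$, and let $P\in M_2(\mathcal A_\infty)$ be represented by the sequence $(P_{\lambda_N})$. Put
$$\Phi=f\circ(L-R),\qquad\Psi=\varphi\circ(L+R).$$
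Extend both functionals to matrices by composing with $\operatorname{Tr}$. Since $-\Psi\le\Phi\le\Psi$,
$$|\Phi(V^*Z)|^2\le\Psi(V^*V)\,\Psi(Z^*Z).\tag{11}$$

Let $B=C^*(a,b)\subset A_\infty$. Let $\mathcal B\subset\mathcal A_\infty$ be the C\*-algebra generated by the tensors $p\otimes q$ with $p,q\in B$.

The functional $f$ is invariant under $\operatorname{Ad}a$ and $\operatorname{Ad}b$. So $f(pv)=f(vp)$ for $p\in B$ and $v\in A_\infty$. Moreover,
$$L\bigl([p\otimes q,Z]\bigr)=\bigl[p,L((1\otimes q)Z)\bigr],$$
and there is a similar identity for $R$. Consequently
$$\Phi(VZ)=\Phi(ZV)\qquad(V\in\mathcal B,\ Z\in\mathcal A_\infty).\tag{12}$$
The same holds for matrices over these algebras.

By Lemma 10, $\tau$ is the only tracial state on $B$. The restrictions of $f$ and $\varphi$ to $B$ are tracial; for $\varphi$ this follows from Proposition 6. Hence $f=f(1)\tau$ and $\varphi=\tau$ on $B$. Writing $\widehat\tau=\tau\circ L$, we get
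$$\Phi=0\quad\text{and}\quad\Psi=2\widehat\tau\qquad\text{on }\mathcal B.\tag{13}$$
Uniqueness of the trace also implies that $\mathcal M=\pi_\tau(B)''$ is a factor. The GNS representation of $(\mathcal B,\widehat\tau)$ generates the finite factor $\mathcal M\,\overline\otimes\,\mathcal M^{\mathrm{op}}$.

*Use of the quadratic terms.* Put $J=\operatorname{diag}(\operatorname{Im}\alpha,-\operatorname{Im}\beta)$. By (10) and (12),
$$\Phi(JPHP)\le0\qquad\text{for all }H\ge0\text{ in }M_2(\mathcal A_\infty).$$

Fix $\mu>0$. Then $P_\mu\in M_2(\mathcal B)$. Since $t_N^7/\lambda_N=t_N\to0$, Lemma 17 gives $\Psi((P-P_\mu)^2)\le\mu$. By (12),
$$\Phi(JPHP)-\Phi(JP_\mu HP_\mu)=\Phi\bigl(JPH(P-P_\mu)\bigr)+\Phi\bigl((P-P_\mu)HP_\mu J\bigr).$$
By (11), each term on the right has modulus at most $2\sqrt\mu\,\|H\|$. Thus the self-adjoint contraction $F_\mu=P_\mu JP_\mu$ satisfies
$$\Phi(F_\mu H)\le4\sqrt\mu\,\|H\|\qquad(H\ge0).$$
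We have $\Phi(F_\mu)=0$ by (13). So replacing $H$ with $\|H\|-H$ gives the matching lower bound. Splitting a general $H$ into four positive parts, we obtain
$$|\Phi(F_\mu H)|\le16\sqrt\mu\,\|H\|\qquad(H\in M_2(\mathcal A_\infty)).$$

Let $U=p\otimes q$, where $p$ and $q$ are unitaries in $B$. Take $H=F_\mu\,U^*(h\otimes1)U$. By (12),
$$\bigl|\Phi\bigl(U\operatorname{Tr}(F_\mu^2)U^*\,(h\otimes1)\bigr)\bigr|\le16\sqrt\mu.$$
Consider the closed convex hull in $L^2(\widehat\tau)$ of the elements $U\operatorname{Tr}(F_\mu^2)U^*$. Its element of least norm is invariant under all these conjugations. By factoriality, it is the scalar $\nu_\mu=\widehat\tau(\operatorname{Tr}F_\mu^2)$. Now (11) and (13) yield
$$\nu_\mu|\Phi(h\otimes1)|\le16\sqrt\mu.$$
But $\Phi(h\otimes1)=f(h)-\tau(h)f(1)\ge1/8$. Hence $F_\mu\to0$ in $L^2$ as $\mu\to0$.

*The contradiction.* By Lemma 10, $\alpha$ and $\beta$ are Haar with respect to $\widehat\tau$. So the inverses
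$$X=(\alpha-1)^{-1},\qquad Y=(\beta-1)^{-1}$$
exist in the algebra of operators affiliated with $\mathcal M\,\overline\otimes\,\mathcal M^{\mathrm{op}}$. The column $V$ with entries $X$ and $Y$ satisfies $TV=0$. Therefore $P_\mu V=V$, and $V^*JV=V^*F_\mu V$ for every $\mu$. Multiplication is continuous in measure, so $V^*JV=0$.

On the unit circle,
$$\frac{\operatorname{Im}w}{|w-1|^2}=\frac i2+\frac i{w-1}.$$
It follows that $V^*JV=i(X-Y)$, and so $\alpha=\beta$ in this factor. Then
$$1=\widehat\tau(\alpha^*\beta)=|\tau(a^{-1}b)|^2\le r^2,$$
which is impossible. QED.

We can now finish the proof of Proposition 13. Take $N$ from Lemma 18, and write $\varepsilon=t^{16}$ with $t$ small. Let $H,p,p'$ be given by that lemma, with $\lambda=t^6$. Let $X$ and $Y$ be the rows of $W=P_\lambda H^{1/2}$, and put
$$\xi_1=\sigma(X),\qquad\eta_1=\sigma(Y).$$
These elements have norm $O(t^{-1/4})$.

Since $TP_\lambda=\lambda^2G_\lambda T$, we have $(TW)(TW)^*\le\|H\|\lambda^4G_\lambda$. By (9) and Lemmas 15(a) and 16,
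$$\|D(\xi_1,\eta_1)\|\le2\|H\|^{1/2}\lambda^{3/2}=O(t^{35/4}).\tag{14}$$

Next we remove the part of the quadratic term that does not lie in $A$. Put
$$q=Q(\xi_1,\eta_1)-\Gamma(P_\lambda HP_\lambda),\qquad m=\lceil t^{-2}\rceil,$$
$$\bar q=\frac1m\sum_{k=0}^{m-1}\alpha^kq,\qquad q'=\frac1m\sum_{k=0}^{m-1}\sum_{j=0}^{k-1}\alpha^jq.$$
By (9), the self-adjoint element $q$ is a combination of four elements of the form considered in Lemma 15(b). Hence
$$q+(\alpha-1)q'=\bar q,\qquad\|\bar q\|=O(t^{1/2}),\qquad\|q'\|=O(t^{-5/2}).\tag{15}$$

Define self-adjoint elements of $\widetilde A$ by
$$\xi=t^8\xi_1+t^{16}(p+q'),\qquad\eta=t^8\eta_1+t^{16}p'.$$
The first summands have norm $O(t^{31/4})$, and the second summands have norm $O(t^9)$. Therefore
$$Q(\xi,\eta)=t^{16}\bigl(\Gamma(P_\lambda HP_\lambda)+q+O(t^{3/4})\bigr).$$
By (14) and (15),
$$D(\xi,\eta)=t^{16}\bigl(D(p,p')-q+O(t^{1/2})\bigr).$$
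Adding these formulas and using Lemma 18, we find
$$\|D(\xi,\eta)+Q(\xi,\eta)-\varepsilon h\|\le\varepsilon\bigl(\tfrac18+O(t^{1/2})\bigr).$$

Since $\|Q(\xi,\eta)\|=O(t^{31/2})$, this also gives $\|D(\xi,\eta)\|=O(t^{31/2})$. So the remainder in (6) is $O(t^{23})$, and
$$\|\Lambda(\xi,\eta)-e^{i\varepsilon h}\|\le\varepsilon\bigl(\tfrac18+O(t^{1/2})\bigr).$$
If $t$ is small enough, depending only on $r$, then this is less than $\varepsilon/4$, and $\|\xi\|,\|\eta\|<\varepsilon^{1/3}$. The transfer principle replaces $\xi$ and $\eta$ by self-adjoint elements of $A$ that satisfy the same three strict inequalities. QED.

## 7. Conclusion

In a selfless algebra, the determinant is the only obstruction to writing a non-scalar element of $U_0(A)$ as one commutator. Modulo scalars, the group $SU(A)$ has the Ore property, and it has the Thompson property except possibly at the identity. The sum of deficits that makes a product of free unitaries uniform also makes a product of conjugacy classes cover the whole group.

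Two questions remain open here. We have not decided in general which scalars are commutators, and we have not treated algebras with more than one trace. In both cases the present argument stops, because it uses the strict inequality $|\tau(u)|<1$ and a free product with respect to a single trace.
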